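# Long-time stability and oscillation law of topological solitons in the 2D O(3) nonlinear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study Belavin–Polyakov vortices of charge $k\ge2$, radius $R$ and isospin frequency $\omega\neq0$ in the anisotropic (2+1)-dimensional O(3) sigma model. For small $R$ we prove that the solution stays smooth up to time $R^{2-2k+\varepsilon}$. Throughout this time its radius oscillates, to leading order, between $R$ and $|\omega|R$ with period $\pi k$ and no loss of amplitude. For arbitrary $R$ we prove that the stationary vortex ($\omega=1$) is orbitally stable under equivariant perturbations of size $\delta$ up to time $\delta^{-2k+\varepsilon}$, and that it has a breathing mode. The results hold for the full field equation, including radiation.

## I. Introduction

The Belavin–Polyakov solitons [1] of the isotropic O(3) sigma model have no preferred size and can collapse in finite time [2,3]. Anisotropy and rotation of the isospin change this dynamics. For $s:\mathbb R^{1+2}\to S^2$ the anisotropic equation is

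$$s_{tt}-\Delta s+(|s_t|^2-|\nabla s|^2)s-s_3(e_3-s_3s)=0. \tag{1}$$

Let $(r,\vartheta)$ be polar coordinates and let $\theta,\varphi$ be the spherical angles of $s$. We take as Cauchy data the value and time derivative at $t=0$ of

$$\theta=2\arctan (r/R)^k,\qquad \varphi=k\vartheta-\omega t,\qquad k\ge2. \tag{2}$$

By reflection we may assume $\omega>0$. The closest earlier results are the following.

– For $\omega=1$, (2) is an exact solution, Leese's Q-lump [4]. It lies exactly at the threshold for decay into radiation, so the conservation laws allow it to shed its charge and shrink to a point. Leese argued against this decay using numerics and collective coordinates, which give size oscillations of period $\pi k$ (see also the account in [5]).

– Shokirov [6] simulated $k=3$, $R=1$, $\omega\in\{\frac12,2\}$ for $t\le120$. He found stable oscillating solitons, with 12 and 10 periods respectively.

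– Sutcliffe [7] compared collective coordinates with simulations of Q-lump collisions.

– For the isotropic model on a torus, Speight [8] justified collective coordinates on bounded intervals of slow time.

We know of no earlier proof of nonlinear stability or persistent oscillation for these solitons. We prove that, for small $R$ and any $\omega>0$, the radius follows the law

$$R\sqrt{\cos^2(t/k)+\omega^2\sin^2(t/k)},$$

with a slowly drifting time shift, for of order $R^{2-2k+\varepsilon}$ periods. This formula is what the collective-coordinate equations of [4] give. What is new is its validity for (1), over a number of periods that tends to infinity.

Several tools are borrowed. The variable $q$ below and Lemma 1(a) follow Gustafson, Kang and Tsai [9]. The use of a repulsive potential in the equation for $q$ is due to Rodnianski and Sterbenz [2]. Lemma 3 is a Morawetz estimate [10] in the form of Keel, Smith and Sogge [11].

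Part II proves stability by bounding the radiated charge. Part III bounds the radiated energy and derives the oscillation law. Part IV summarizes the results and their limits.

## II. Stability of the oscillating topological solitons

**Variables.** We consider equivariant fields: $s$ is obtained by rotating $v(t,r)$ through the angle $k\vartheta$ about $e_3$, with $v(t,0)=e_3$ and $v(t,\infty)=-e_3$. "Smooth" means that $s+e_3$ and $s_t$ lie in every $H^n(\mathbb R^2)$. By the standard energy estimates, a smooth solution continues as long as its first derivatives stay bounded. Write $\|f\|^2=\int_0^\infty|f|^2r\,dr$ and

$$\sigma=-v_3,\qquad \nu=-e_3-\sigma v,\qquad p=v_t,\qquad q=v_r-\frac kr\nu .$$

The vectors $\nu,p,q$ are tangent to the sphere, and $|\nu|^2=1-\sigma^2$. We regard tangent vectors as complex numbers, using $iX=X\times v$ and a frame parallel in $r$. Then $\langle X,Y\rangle=\operatorname{Re}X\bar Y$.

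The covariant derivatives are $\partial_r$ and $D_t=\partial_t+ia$. The curvature of the sphere gives $[D_t,\partial_r]=i\operatorname{Im}(p\bar v_r)$. After a time-dependent rotation of the frame,

$$a=\int_r^\infty \operatorname{Im}\Big(p\bar q+\frac k{r'}p\bar\nu\Big)dr'. \tag{3}$$

Directly from the definitions,

$$D_t\nu=-\sigma p,\quad \nu_r=-\sigma v_r,\quad \sigma_t=\langle\nu,p\rangle,\quad \sigma_r=\langle\nu,v_r\rangle. \tag{4}$$

Equation (1) reads $D_tp=\partial_rv_r+v_r/r+(1+k^2/r^2)\sigma\nu$. With $A=\partial_r+k\sigma/r$ and $A^*=-\partial_r+(k\sigma-1)/r$, we obtain

$$D_tq=Ap,\qquad D_tp=-A^*q+\sigma\nu,\qquad A\nu=-\sigma q. \tag{5}$$

Put $e=\frac12(|p|^2+|q|^2+|\nu|^2)$. Then (4) and (5) give

$$e_t=\frac1r\big(r\langle p,q\rangle\big)_r,\qquad (p\bar\nu)_t=\frac1r(rq\bar\nu)_r-\sigma(|p|^2-|\nu|^2-|q|^2). \tag{6}$$

So $\mathcal E=\int e\,r\,dr$ and the charge $\mathcal Q=\operatorname{Im}\int p\bar\nu\,r\,dr$ are conserved. The total energy is $2\pi(2k+\mathcal E)$. The following quantity is also conserved:

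$$\delta_*^2=2(\mathcal E-\mathcal Q)=\|p-i\nu\|^2+\|q\|^2. \tag{7}$$

The solutions of $q=0$ are the profiles $H_b$, $b\in\mathbb C\setminus\{0\}$, defined by $(v_1+iv_2)/(1-v_3)=(b/r)^k$. The radius of $H_b$ is $\lambda=|b|$. For this profile $\sigma$ and $|\nu|$ equal $\sigma_\lambda=\tanh(k\log(r/\lambda))$ and $h_\lambda=\operatorname{sech}(k\log(r/\lambda))$, and

$$\|h_\lambda\|^2=c_k\lambda^2,\qquad \int\sigma_\lambda h_\lambda^2\,r\,dr=\frac{c_k\lambda^2}{k},\qquad c_k=\frac{2\pi}{k^2\sin(\pi/k)}. \tag{8}$$

The data (2) are $v=H_R$, $p=i\omega\nu$.

**Proposition 1.** *For the data (2), with any $R,\omega>0$, the integral $I(t)=\int\sin^2\theta\;r\,dr$ lies between $I(0)$ and $\omega^2I(0)$ as long as the solution is smooth.*

*Proof.* We have $2\mathcal E=(1+\omega^2)I(0)$ and $\mathcal Q=\omega I(0)$. Cauchy–Schwarz gives $2\mathcal E\ge \mathcal Q^2/I+I$, which is $(I-I(0))(I-\omega^2I(0))\le0$. ∎

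This agrees with [6], where the ring first contracts for $\omega=\frac12$ and first expands for $\omega=2$. It does not exclude collapse, because radiation also contributes to $I$.

**The stability theorem.** Fix $k\ge2$, $K\ge1$ and $0<\varepsilon<1$. Implicit constants may depend on these three numbers. Suppose that

$$\delta\le R\le K,\qquad K^{-1}\le\omega\le K,\qquad R|\omega-1|\le K\delta .$$

Call smooth equivariant data *admissible* if

$$\|v-H_R\|+\|q\|+\|p-i\omega\nu\|\le R\delta,\qquad \|Ap\|+\|A^*q\|\le R. \tag{9}$$

For the data (2), both left sides vanish. Write

$$\operatorname{dist}(v,H)=\sup|v-H|+\|(v-H)_r\|+\|(v-H)/r\|.$$

**Theorem 1.** *There is $c>0$ such that, for all sufficiently small $\delta$, admissible data give a smooth solution on*

$$|t|\le T:=R^2\delta^{-2k+\varepsilon}.$$

*At each such time there is $b$ with $\operatorname{dist}(v,H_b)+\|p-i\nu\|\lesssim\delta$, $\|v-H_b\|\lesssim\delta^c$ and*

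$$\min(1,\omega)-O(\delta^c)\le |b|/R\le\max(1,\omega)+O(\delta^c).$$

For fixed $R$ and $\omega=1$ this is long-time orbital stability of the Q-lump. For $\delta=R$ it covers every fixed $\omega$. The proof uses three lemmas.

**Lemma 1.** *Let $\|q\|$ be small, let $\lambda$ be a zero of $\sigma$, and choose $H=H_b$ with $H(\lambda)=v(\lambda)$.*

*(a) We have $\operatorname{dist}(v,H)\lesssim\|q\|$ and $|v-e_3|\lesssim r(\lambda^{-1}+\sup|q|)$.*

*(b) Let $r_*\sim\lambda$, and let $w=1$ or $w=(r+r_0)^{-1/2}$ with $r_0>0$. Every tangent field $X$ satisfies*

$$\|wX_r\|+\|wX/r\|\lesssim\|wAX\|+w(\lambda)|X(r_*)|.$$

*Proof.* Put $x=\log(r/\lambda)$ and $D=|v-H|$. Differentiating $D^2=2-2v\cdot H$ gives

$$\Big|D_x+\frac k2(\sigma+\sigma_\lambda)D\Big|\le r|q|,\qquad D|_{x=0}=0 .$$

While $D\le1/k$, the coefficient of $D$ is within $\frac12$ of $k\tanh kx$. Integrating away from $x=0$ in either direction gives

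$$D(x)\lesssim\int e^{-\frac32|x-x'|}\,|rq|(x')\,dx'.$$

The $L^2(dx)$ norm of $rq$ is $\|q\|$. Hence $D\lesssim\|q\|$, and by continuity the bound holds for all $x$. Young's inequality and $|(v-H)_r|\lesssim|q|+D/r$ give the distance estimate. The same integral gives $D\lesssim r\sup|q|$, which completes (a).

For (b), integrate $\big||X|_x+k\sigma|X|\big|\le r|AX|$ from $r_*$ in the same way. Then use $w(r)/w(r')\le e^{|x-x'|/2}$ and Young's inequality. ∎

**Lemma 2.** *Let $\ell\ge1$ and $1\le m<2\ell+1$. For a sufficiently small fixed $\gamma>0$ and any $\rho>0$, put*

$$f=f_\rho=\big(1+(\rho/r)^\gamma\big)^{-m/\gamma},\qquad g=\tfrac12(f'+f/r).$$

*Then $f\sim\min(r/\rho,1)^m$, $\;g+r^2|\Delta g|\lesssim f/r$, and $f'\gtrsim f/r$ for $r\le2\rho$. If $\|y_r\|+\|y/r\|<\infty$, then*

$$\int\Big[f'|y_r|^2+\Big(\frac{\ell^2f}{r^3}-\frac{\Delta g}2\Big)|y|^2\Big]r\,dr\gtrsim\int\Big[f'|y_r|^2+\frac f{r^3}|y|^2\Big]r\,dr .$$

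*Proof.* Put $x=\log r$, $F=f/r$ and $\kappa=F_x/F=m/(1+(r/\rho)^\gamma)-1$. Then $\kappa_x,\kappa_{xx}=O(\gamma)$, and

$$f'=(1+\kappa)F,\qquad g=(1+\kappa/2)F,\qquad r^2\Delta g=(\kappa^2+\kappa^3/2+O(\gamma))F.$$

This gives the pointwise bounds. After integration by parts, the left side of the inequality equals

$$\int F\Big[(1+\kappa)\big|y_x+\tfrac\kappa2y\big|^2+\big(\ell^2-\tfrac{\kappa^2}4+O(\gamma)\big)|y|^2\Big]dx .$$

The claim follows because $|\kappa|\le\max(1,m-1)<2\ell$. ∎

On a time interval $[t_-,t_+]$, and for $r_0>0$, define

$$\|y\|_Y^2=\iint\frac{|y|^2}{r+r_0}\,r\,dr\,dt,\qquad \|G\|_{Y^*}=\|(r+r_0)G\|_Y,\qquad L=\log\Big(2+\frac{t_+-t_-}{r_0}\Big).$$

Also write $|\partial y|=|D_ty|+|y_r|+|y|/r$ and $\|y\|_{\mathcal H}=\|\partial y\|+\|y\|$.

**Lemma 3.** *Let $D_t=\partial_t+ia$ with any real $a$, and let $1\le U\le(k+1)^2$. Suppose $y$ is regular, vanishes at $r=0$, and solves*

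$$D_t^2y-\Delta y+(Ur^{-2}+1)y=G.$$

*With $V=|a_r|+(|U_t|+(U_r)_+)/r$, we have*

$$Z(y):=\sup_t\|y\|_{\mathcal H}+\|\partial y\|_Y\lesssim L\big(\|y(t_-)\|_{\mathcal H}+\|y\|_Y+\|G\|_{Y^*}+\|Vy\|_{Y^*}\big).$$

*Proof.* Put $\Pi=\|y(t_-)\|_{\mathcal H}^2+\iint(|G|+V|y|)|\partial y|\,r\,dr\,dt$. The energy $\mathsf E=\frac12\int(|D_ty|^2+|y_r|^2+(Ur^{-2}+1)|y|^2)\,r\,dr$ satisfies

$$\dot{\mathsf E}=\int\Big[\langle G,D_ty\rangle-\langle y_r,ia_ry\rangle+\frac{U_t}{2r^2}|y|^2\Big]r\,dr. \tag{10}$$

Hence $\sup_t\|y\|_{\mathcal H}^2\lesssim\Pi$. Take $f,g$ from Lemma 2 with $\ell=m=1$. The time derivative of $-\int\langle D_ty,fy_r+gy\rangle\,r\,dr$ is

$$\int\Big[f'|y_r|^2+\Big(\frac{Uf}{r^3}-\frac{fU_r}{2r^2}-\frac{\Delta g}2\Big)|y|^2-\langle G,fy_r+gy\rangle+f\langle D_ty,ia_ry\rangle\Big]r\,dr .$$

Lemma 2 therefore gives $\rho^{-1}\iint_{r\le\rho}(|y_r|^2+|y/r|^2)\,r\,dr\,dt\lesssim\Pi$. Sum over dyadic $\rho$ from $r_0$ to $r_0+t_+-t_-$, and use the energy bound for larger $r$. This yields $\|y_r\|_Y^2+\|y/r\|_Y^2\lesssim L\Pi$.

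Pairing the equation with $y/(r+r_0)$ now gives $\|D_ty\|_Y^2\lesssim L\Pi+\|y\|_Y^2$. Cauchy–Schwarz in $\Pi$ finishes the proof. ∎

We apply Lemma 3 to $q$. Set $U=k^2+1-2k\sigma$. From (4),

$$AA^*=-\Delta+\frac U{r^2}+\frac kr\langle\nu,q\rangle,\qquad [D_t,A]=\frac krp\bar\nu+i\operatorname{Im}(p\bar q).$$

Differentiating (5) gives

$$D_t^2q-\Delta q+(Ur^{-2}+1)q=S+N, \tag{11}$$

$$S=\frac kr\bar\nu(p^2+\nu^2),\qquad N=|\nu|^2q+\langle\nu,q\rangle\Big(\nu-\frac krq\Big)+i\operatorname{Im}(p\bar q)\,p .$$

Since $\sigma_r\ge-|\nu||q|$, here $V\lesssim|p||q|+|\nu|(|p|+|q|)/r$. We also use the elementary inequalities

$$|y|^2\le2\|y_r\|\,\|y/r\|,\qquad r|y|^2\le2\|y_r\|\,\|y\|. \tag{12}$$

The cubic term in $\int\langle AA^*q,q\rangle\,r\,dr$ is at most $k\sup|q|\,\|q\|\,\|q/r\|$ in absolute value. So, for small $\|q\|$,

$$\|A^*q\|\sim\|q_r\|+\|q/r\|. \tag{13}$$

**Proof of Theorem 1.** By time reversal and reflection it suffices to treat $t\ge0$. Put

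$$\alpha=\frac{\varepsilon}{2k+2},\qquad m=2k+1-\alpha,\qquad \rho=R\delta^{\alpha-1}.$$

Then $(R/\rho)^k\le\delta$ and $T(R/\rho)^{m-1}\le R^2\delta^\alpha=\rho R\delta$.

By (9), $\mathcal E\lesssim R^2$ and $\delta_*=\sqrt{c_k}\,R|\omega-1|+O(R\delta)\lesssim\delta$. Lemma 1 therefore applies at every time. Since $\|\nu\|\lesssim R$, it gives

$$\lambda\lesssim R,\qquad |\nu|\lesssim(R/r)^k+\delta. \tag{14}$$

Let $0\le\chi\le1$ be a cutoff equal to 1 for $r\le\rho$ and to 0 for $r\ge2\rho$, with $|\chi'|\lesssim1/\rho$. Put $\eta^2=\int(1-\chi)|\nu|^2r\,dr$. We work on an interval $[0,T']$, $T'\le T$, on which the solution is smooth and $\eta^2\le\delta^{\alpha/2}$. This inequality is strict at $t=0$.

*Step 1: a virial identity.* Use Lemma 2 with $\ell=k$. Choose an integer $J$ with $2^J\sim\delta^{-2k}$, and set

$$f=f_\rho+\frac1J\sum_{j=1}^Jf_{2^j\rho},\qquad g=\tfrac12(f'+f/r).$$

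The conclusions of Lemma 2 hold for this $f$. In addition, $f'\gtrsim1/(Jr)$ on $[\rho,2^J\rho]$.

Let $u=1-\sigma$ and $\mathcal L=|p|^2-|v_r|^2-(1+k^2/r^2)|\nu|^2$. The field equation gives $u_{tt}-\Delta u=\sigma\mathcal L$ and

$$\partial_t\langle p,v_r\rangle=\tfrac12\partial_r(|p|^2+|v_r|^2)+\frac{|v_r|^2}r-\tfrac12\Big(1+\frac{k^2}{r^2}\Big)\partial_r|\nu|^2 .$$

Hence $\mathcal M=-\int(f\langle p,v_r\rangle+gu_t)\,r\,dr$ satisfies

$$\dot{\mathcal M}=\int\Big[f'|v_r|^2+\frac{k^2f}{r^3}|\nu|^2-u\Delta g+gu\mathcal L\Big]r\,dr .$$

Drop the nonnegative term $gu|p|^2$, write $u=\frac12|\nu|^2+\frac12u^2$, and apply Lemma 2 to $y=|\nu|$. With $\mathcal B=\int(f'|v_r|^2+fr^{-3}|\nu|^2)\,r\,dr$, we get, for some $c_0>0$,

$$\dot{\mathcal M}\ge c_0\mathcal B-C\int\frac fr\,u\Big(|v_r|^2+\frac{|\nu|^2+u}{r^2}+|\nu|^2\Big)r\,dr. \tag{15}$$

*Step 2: the error in (15).* Fix a large constant $C_1$. For $r\ge C_1R$ we have $\sigma>0$, so $u\le|\nu|^2$. There are four regions.

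– On $r\le C_1R$ the error is $O(\rho^{-1}(R/\rho)^{m-1})$, because $f/r\lesssim r^{m-1}\rho^{-m}$ and the total energy is bounded.

– On $C_1R\le r\le2\rho$ it is $\lesssim\mathcal B\,\sup(1+r^2)|\nu|^2$. By (14) the supremum is small when $C_1$ is large and $\delta$ is small.

– On $2\rho\le r\le2^J\rho$ we have $|\nu|\lesssim\delta$. On each dyadic interval $[d,2d]$ there,
$$\int|\nu|^4dr\le\frac{\eta^2}d\sup|\nu|^2\lesssim\eta^2\int(|v_r|^2+|\nu/r|^2)\,dr .$$
The error is thus $\lesssim J(\delta^2+\eta^2)\mathcal B$, a small multiple of $\mathcal B$.

– On $r\ge2^J\rho$ it is $O(2^{-J}\rho^{-1})=O(\rho^{-1}(R/\rho)^{m-1})$.

By Lemma 1(a) and $m>k$, we also have $|\mathcal M|\lesssim\|p\|(\delta+\|fh_\lambda/r\|)\lesssim R\delta$. Integrating (15) gives

$$\int_0^{T'}\!\!\int_\rho^{2\rho}(|q|^2+|\nu/r|^2)\,dr\,dt\lesssim R\delta. \tag{16}$$

*Step 3: the radius.* Let $\mathcal Q_\chi=\operatorname{Im}\int\chi p\bar\nu\,r\,dr$. By (6) and (16), it changes by $O(\rho R\delta)$. Therefore

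$$\mathcal Q_\chi=\omega c_kR^2+O(R^2\delta^\alpha),\qquad \mathcal Q-\mathcal Q_\chi=O(R^2\delta^\alpha). \tag{17}$$

By (7), $\eta^2\le|\mathcal Q-\mathcal Q_\chi|+\delta_*\eta$. So $\eta^2\lesssim\delta^\alpha$, which improves our assumption on $\eta$. Splitting at $r=2\rho$ now gives $\|v-H_b\|\lesssim\delta^{\alpha/2}$.

Define $\Lambda\ge0$ by $\int\chi|\nu|^2r\,dr=c_kR^2\Lambda^2$. Lemma 1 gives $\Lambda=\lambda/R+O(\delta^\alpha)$. By (7) and (17),

$$|\omega-\Lambda^2|\le|\omega-1|\Lambda+O(\delta^\alpha).$$

Thus $\Lambda\gtrsim1$ and $|\Lambda-\omega/\Lambda|\le|\omega-1|+O(\delta^\alpha)$. The function $\Lambda-\omega/\Lambda$ has derivative at least 1. It equals $1-\omega$ at $\Lambda=1$ and $\omega-1$ at $\Lambda=\omega$. This proves the bounds on $|b|=\lambda$.

*Step 4: smoothness.* Take $r_0=\delta^{k+2}$, so that $L\lesssim\log(1/\delta)$. Assume $\|q\|_{\mathcal H}\le\delta^{-k-1}$, which holds initially by (9) and (13). Put $\psi=|p-i\nu|+|q|$ and $\psi_1=|\psi_r|+\psi/r$.

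We have $\|\psi\|\lesssim\delta$ and $T^{1/2}\le R\delta^{-k}$. Splitting at $r=\delta$ gives

$$\|q\|_Y\lesssim\delta Z(q)+\delta^{-k},\qquad \|\psi/r\|_{Y^*}\lesssim\delta\|\psi_1\|_Y+\delta^{-k}.$$

Apply Lemma 1(b) to $p-i\nu$. Here $A(p-i\nu)=D_tq+i\sigma q$, and we choose $r_*\in[\lambda,2\lambda]$ with $\psi(r_*)\lesssim\delta/R$. This gives

$$\|\psi_1\|\lesssim\delta^{-k-1},\qquad \|\psi_1\|_Y\lesssim Z(q)+\delta^{-k}.$$

Since $p^2+\nu^2=(p-i\nu)(p+i\nu)$ and $r|\nu|^2\lesssim1$,

$$|S|+|N|+V|q|\lesssim\psi^3+\psi^2/r+\psi/r .$$

On $[d,2d]$ with $d\ge r_0$, use

$$\int\psi^2dr\lesssim\frac{\delta^2}d,\qquad \sup\psi^4\lesssim\int\psi^2dr\int\psi_1^2dr,\qquad \sup\psi^2\lesssim d\int\psi_1^2dr.$$

These give $\int(r^2\psi^6+\psi^4)dr\lesssim\delta^2\int\psi_1^2dr$. On $r\le r_0$, use $r_0\sup\psi\lesssim\delta$, which follows from (12). Together,

$$\|\psi^3+\psi^2/r\|_{Y^*}\lesssim\delta\|\psi_1\|_Y.$$

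Lemma 3 yields $Z(q)\lesssim L(\delta Z(q)+\delta^{-k})$. So $Z(q)\lesssim L\delta^{-k}$, which improves the assumption on $q$. By (12) and Lemma 1(a), $p$, $q$ and $\nu/r$ stay bounded. The solution therefore continues to time $T$. ∎

## III. The law of oscillation

**Case of small $R$ and arbitrary $\omega$.** Take $\delta=R$, so that $T=R^{2-2k+\varepsilon}$.

**Theorem 2.** *There is $c>0$ such that the following holds for all sufficiently small $R$ and all admissible data. For every $t_0\in[0,T]$ there are real $t_1,\varphi_0$ such that*

$$\operatorname{dist}\big(v(t),H_{b_*(t)}\big)\lesssim R^c,\qquad b_*(t)=Re^{i\varphi_0}\Big(\cos\frac{t-t_1}k-i\omega\sin\frac{t-t_1}k\Big),$$

*whenever $t\in[0,T]$ and $|t-t_0|\le R^{-c}$. For $t_0=0$ one can take $t_1=\varphi_0=0$. Throughout $[0,T]$, only a fraction $O(R^c)$ of $\mathcal E$ lies outside the unit disc.*

Estimate (16) does not suffice here, since fast waves can remove much energy while carrying little charge. We control these waves with high-order time differences.

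*Proof.* Now $\rho=R^\alpha$, and $\lambda\sim R$ by Theorem 1. Let $\tau_0=\rho^{1/2}$, $\tau\in[\tau_0,2\tau_0]$ and $B(t)=R+\|q\|_{\mathcal H}$.

*Step 1: preliminary bounds.* Suppose $B\le1$. Lemma 1(b) gives $\|p_r\|+\|p/r\|\lesssim1$. The energy gives $\|\nu_r\|+\|\nu/r\|\lesssim1$ and $\|p\|+\|q\|+\|\nu\|\lesssim R$. From (3)–(5), (12) and Lemma 1(a) we then get

$$\begin{gathered}|p|^2+|q|^2+|\nu|^2+|a|\lesssim\frac R{r+R},\qquad |q|\lesssim B,\qquad |\nu|+(1+\sigma)\lesssim\frac rR,\\ \|p_t\|+\|q_t\|+\|\nu_t\|\lesssim B,\qquad r|a_t|\lesssim1.\end{gathered} \tag{18}$$

In particular $\|N\|+\|Vq\|\lesssim B$, $r|S|\lesssim|\nu|$ and $r|D_tS|\lesssim|p|+|D_tp|$.

Take $y=q$ in (10). For large $C$, the quantity $\mathsf E-\int\langle S,q\rangle\,r\,dr+CR^2$ is comparable to $B^2$, and its derivative is $O(B^2)$. Gronwall's inequality gives $B\lesssim R$ for $|t|\le1$. We now work on an interval $[-1,T']$, $0\le T'\le T$, on which

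$$B\le R\tau_0^{-5/4}. \tag{19}$$

*Step 2: time differences.* Take $r_0=R^{2k+2}$, so that $L\lesssim\log(1/R)$. Put $\mathsf df(t)=f(t)-f(t-\tau)$ and

$$[f]_n^2=\int_{-1+n\tau}^{T'}\int_{r_0}^\infty|\mathsf d^nf|^2\,dr\,dt .$$

Then $[f]_{n+1}\le2[f]_n$ and $[f]_{n+1}\le\tau[f_t]_n$. The Leibniz rule is

$$\mathsf d^n(f_1f_2)(t)=\sum_j\binom nj\,\mathsf d^jf_1(t)\;\mathsf d^{n-j}f_2(t-j\tau). \tag{20}$$

In each term of a high difference of a product, one factor carries many differences. We measure that factor in $[\,\cdot\,]$. The differences of the other factors are finite sums of translates, to which the bounds of Step 1 apply. Define

$$X_n=[q_t]_n+[q_r]_n+[q/r]_n+\tau^{-3/4}([p]_n+[q]_n)+\tau^{-3/2}([\nu]_n+[\sigma]_n).$$

Fix $n$ and write $X=X_n$. A bound on $[f]$ without a subscript means a bound on $[f]_{n'}$ for every $n'$ sufficiently large in terms of $n$. Its constant may depend on $n'$.

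For $r\ge r_0$,

$$\int_r^\infty|f_1f_2|\,dr'\le r^{-1/2}\|f_1\|_{L^2((r_0,\infty),dr)}\|f_2\|.$$

Apply this to (3), with $f_1$ the factor carrying many differences and with $1/r'$ placed on $f_2$. Apply it also to the time derivative of (3), this time using $1/r'\le1/r$. We obtain

$$|\mathsf d^{n'}a|\le r^{-1/2}\Gamma_0(t),\qquad |\mathsf d^{n'}a_t|\le(r^{-1/2}+r^{-3/2})\Gamma_1(t), \tag{21}$$

where $\|\Gamma_0\|_{L^2}\lesssim\tau^{3/4}X$. The norm $\|\Gamma_1\|_{L^2}$ is controlled by the brackets of $p,q,\nu,p_t,q_t,\nu_t$.

Since $\|p/r\|+\|\nu/r\|\lesssim1$, (21) gives $[ap]+[a\nu]\lesssim\tau^{3/4}X$. By (4),

$$[\nu_t]+[\sigma_t]\lesssim\tau^{3/4}X. \tag{22}$$

The identity $2(1+\sigma)=|\nu|^2+(1+\sigma)^2$ and (18) give $[\sigma/r]\lesssim R^{-1}\tau^{3/2}X$. By (19),

$$\sup|q|\;[\sigma/r]\lesssim\tau^{1/4}X. \tag{23}$$

Now (5) reads

$$p_t=q_r+(1-k\sigma)q/r+\sigma\nu-iap. \tag{24}$$

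It follows that $[p_t]\lesssim X$, and hence $\|\Gamma_1\|_{L^2}\lesssim X$. Taking one more difference gives

$$\tau^{-3/4}([p]+[q])+\tau^{-3/2}([\nu]+[\sigma])\lesssim\tau^{1/4}X. \tag{25}$$

*Step 3: the differenced wave equation.* By (11), $y=\mathsf d^{n'}q$ solves $y_{tt}-\Delta y+(Ur^{-2}+1)y=G$, where

$$G=\mathsf d^{n'}(S+N-2iaq_t-ia_tq+a^2q)+\frac{2k}{r^2}\big(\mathsf d^{n'}(\sigma q)-\sigma\,\mathsf d^{n'}q\big).$$

On $r\ge r_0$, the $Y^*$ norm of $G$ is comparable to the $L^2(dr\,dt)$ norm of $rG$. By (18), (20) and (21),

$$[rS]+[rN]+[ra^2q]\lesssim\tau^{3/4}X,$$

$$[raq_t]\lesssim RX+\|\Gamma_0\|_{L^2}\sup_t\|q_t\|,$$

$$[ra_tq]\lesssim\tau^{3/4}X+\|\Gamma_1\|_{L^2}\sup_t(\|q\|+\|q/r\|).$$

All of these are $O(\tau^{1/4}X)$.

Expand the last term of $G$ by (20). For $1\le j\le n'/2$, use $|\mathsf d^j\sigma|\lesssim\tau$ and $[q/r]\lesssim X$. For $j>n'/2$, use (23). The result is again $O(\tau^{1/4}X)$.

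On $r\le r_0$, we use only $\|G(t)\|\lesssim R^{-1}$, which follows from (18). This region contributes $O((r_0T)^{1/2}/R)=O(R)$ to $\|G\|_{Y^*}$.

Apply Lemma 3 with zero connection. The initial norm is $O(R)$ by Step 1. Moreover $\|Vy\|_{Y^*}\lesssim RZ(y)$ and $\|y\|_Y\lesssim\tau^{3/4}X+r_0Z(y)$. Together with (25), this gives

$$X_{n'}+Z(\mathsf d^{n'}q)\lesssim L\,(R+\tau^{1/4}X_n).$$

By (18), $X_1\lesssim R^{-C}$ with $C$ depending only on $k$. Each iteration gains a fixed power of $R$. After a number of iterations depending only on $k$ and $\varepsilon$, we reach a fixed order $n$ with

$$X_n+Z(\mathsf d^nq)\lesssim LR,\qquad [\nu_t]_n\lesssim\tau^{3/4}LR. \tag{26}$$

The second bound uses (22).

*Step 4: closing (19).* Expand $\mathsf d^nf_t$ and average over $\tau\in[\tau_0,2\tau_0]$ against a smooth bump. Use $f_t(t-j\tau)=-j^{-1}\partial_\tau f(t-j\tau)$ and integrate by parts in $\tau$. For $t\ge0$ this gives

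$$|f_t(t)|\lesssim\frac1{\tau_0}\int_{\tau_0}^{2\tau_0}\Big(|\mathsf d^nf_t(t)|+\frac1{\tau_0}\sum_{j=1}^n|f(t-j\tau)|\Big)d\tau. \tag{27}$$

By (24) and (26), $\|\mathsf d^np_t\|+\|\mathsf d^nq_t\|\lesssim LR+\tau\sup B$. Applying (27) to $p$ and $q$ gives $\|p_t\|+\|q_t\|\lesssim R/\tau_0$. Then (5) and (13) give

$$B\lesssim R/\tau_0. \tag{28}$$

This improves (19), so all the bounds hold up to $T'=T$.

*Step 5: the radiated energy.* In $L^2([-1,T]\times[\rho,2\rho],dt\,dr)$, estimate (16) and its time reverse bound $q$ by $O(R)$ and $\nu$ by $O(\rho R)$.

On this annulus $\sigma\ge\frac12$ and $\sigma p=-\nu_t-ia\nu$. By (26) and (27), the norm of $p$ over $0\le t\le T$ is

$$O(\tau_0^{3/4}LR+\rho R/\tau_0)=O(\tau_0^{1/2}R).$$

The first identity in (6) now gives

$$\int\chi e\,r\,dr=\mathcal E+O(\tau_0^{1/2}R^2)=\tfrac12c_kR^2\big(1+\omega^2+O(\tau_0^{1/2})\big). \tag{29}$$

This proves the last assertion of the theorem.

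*Step 6: the oscillator.* Define $b(t)$ continuously by $H_{b(t)}(R)=v(t,R)$. By (9) we may choose the root with $b(0)=R(1+O(R))$. Lemma 1 gives $|b|\sim R$ and $\operatorname{dist}(v,H_b)\lesssim R$.

Put $\beta=p(t,R)/\nu(t,R)=O(1)$. Differentiating the stereographic coordinate at $r=R$ gives exactly $k\dot b=-\beta b$.

The field $p-\beta\nu$ vanishes at $r=R$, and $A(p-\beta\nu)=D_tq+\beta\sigma q$. By Lemma 1(b) and (28),

$$\|\chi^{1/2}(p-\beta\nu)\|+\|\chi^{1/2}q\|\lesssim\rho B\lesssim R\tau_0 .$$

Also, by (14), $|\int\chi'q\bar\nu\,r\,dr|\lesssim B\rho R\lesssim R^2\tau_0$. Put $P=\int\chi p\bar\nu\,r\,dr$. By (6) and (8), the following hold with errors $O(R^2\tau_0)$:

$$P=c_k|b|^2\beta,\qquad \dot P=\frac{c_k}k|b|^2(1-|\beta|^2),\qquad \int\chi e\,r\,dr=\frac{c_k}2|b|^2(1+|\beta|^2).$$

Thus $\zeta=-P/(c_k\bar b)$ satisfies

$$k\dot b=\zeta+O(R\tau_0),\qquad k\dot\zeta=-b+O(R\tau_0).$$

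Set $b_\pm=b\mp i\zeta$. Then $k\dot b_\pm=\pm ib_\pm+O(R\tau_0)$. By (17) and (29), at every time in $[0,T]$,

$$|b_\pm|^2=|b|^2+|\zeta|^2\mp2\mathcal Q_\chi/c_k=R^2\big((1\mp\omega)^2+O(\tau_0^{1/2})\big).$$

The corresponding quantities for $b_*$ are $R(1\mp\omega)e^{i\varphi_0\pm i(t-t_1)/k}$. Choose $\varphi_0$ and $t_1$ to match the two phases at $t_0$. Then $|b-b_*|\lesssim R\tau_0^{1/4}$ for $|t-t_0|\le\tau_0^{-1/4}$.

At $t_0=0$, (9) gives $\zeta(0)=-i\omega R+O(R\tau_0)$, so we may take $t_1=\varphi_0=0$. The theorem follows with $c=\alpha/8$. ∎

**Case of arbitrary $R$ and $\omega$ near 1.** Fix any $R>0$, for example $R=1$, and let $A_R=\partial_r+k\sigma_R/r$.

**Theorem 3.** *There are a frequency $\mu$ and a positive, exponentially decaying function $\xi$ with*

$$(A_R^*A_R+2\mu\sigma_R)\xi=\mu^2\xi,\qquad \frac k{k^2+4R^2}\le\mu<\frac2k .$$

*For the data (2), define the amplitude of this mode by*

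$$z=e^{it}\int\Big((p-i\nu)\xi+\frac i\mu qA_R\xi\Big)r\,dr .$$

*There is $c>0$ such that, for small $\delta=|\omega-1|>0$, we have $|z(0)|\sim\delta$ and*

$$z(t)=z(0)e^{i\mu t}\big(1+O(\delta^{c})\big)\qquad\text{for }|t|\le\delta^{-c}.$$

*Proof.* For $\mu>0$ let $E(\mu)$ be the bottom of the spectrum of $A_R^*A_R+2\mu\sigma_R$. It is continuous in $\mu$, and the essential spectrum is $[2\mu,\infty)$.

The trial function $h_R$ satisfies $A_Rh_R=0$ and is not an eigenfunction. So (8) gives $E(\mu)<2\mu/k$. In particular $E(\mu)$ is an isolated eigenvalue. Its eigenfunction is positive, is $O(r^k)$ at 0, and decays exponentially.

For a lower bound put $\phi=(\mu/k)\min(r,2R)$. Expanding $\|(A_R+\phi)\xi\|^2\ge0$ gives

$$E(\mu)\ge\inf_r\Big[2\sigma_R\Big(\mu-\frac{k\phi}r\Big)+\phi'+\frac\phi r-\phi^2\Big]\ge\frac\mu k-\frac{4\mu^2R^2}{k^2},$$

because $\sigma_R\ge1/(2k)$ for $r\ge2R$. The intermediate value theorem gives a root of $E(\mu)=\mu^2$ in the stated range.

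Put $\tilde p=e^{it}(p-i\nu)$, $\tilde q=e^{it}q$ and $\tilde a=a-(1-\sigma)$. By (3) and (4),

$$|\tilde a|=\Big|\int_r^\infty\operatorname{Im}\big((p-i\nu)\bar v_r\big)dr'\Big|\lesssim\delta/r.$$

System (5) becomes

$$\tilde q_t=A\tilde p-i\tilde a\tilde q,\qquad \tilde p_t=-A^*\tilde q+2i\sigma\tilde p-i\tilde a\tilde p .$$

Theorem 1 gives $\|\tilde p\|+\|\tilde q\|\lesssim\delta$ and $\sup|\sigma-\sigma_R|\lesssim\delta^\alpha$. Pair the system with $\xi$ and $A_R\xi$, and use the eigenvalue equation. This gives $\dot z=i\mu z+O(\delta^{1+\alpha})$. Finally $|z(0)|=\delta\int h_R\xi\,r\,dr\sim\delta$, so $c=\alpha/2$ works. ∎

## IV. Conclusion

For small vortices, the stable oscillation seen numerically in [6] holds for every charge $k\ge2$ and every frequency $\omega\ne0,\pm1$, with explicit limiting amplitude and period. For $k=3$ the period tends to $3\pi$, and the oscillation survives for of order $R^{-4+\varepsilon}$ periods.

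For $k=3$, $R=1$ and $\omega$ near 1, collapse is excluded up to time $|\omega-1|^{-6+\varepsilon}$. The breathing mode of Theorem 3 has period greater than $3\pi\approx9.4$, which is consistent with the periods of about 10 to 12 reported in [6].

The smallness thresholds are not computed. Of our results, only Proposition 1 is therefore known to apply to the particular runs $R=1$, $\omega=\frac12,2$ of [6]. We do not prove stability for infinite time or optimality of the exponents, and we do not treat non-equivariant perturbations or collisions.
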